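\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\Large \bf When Do the $Z_b$ Resonances Imply\\ Light Quark Spin Symmetry?\\}
\end{center}
\vspace{0.4in}

\begin{abstract}
The suppression of the decay $Z_b(10650) \to B^* \bar B$ has been taken as evidence for a light quark spin symmetry and for four partner states $W_{bJ}$. This inference is examined for an arbitrary, possibly nonlocal, interaction of finite range that respects the heavy quark spin symmetry, to all orders in the spin-dependent force and in the $B^*-B$ splitting. The absence of the transition is shown to be insufficient, even if it holds at all energies and both $Z_b$ states are exactly at threshold. It becomes necessary and sufficient when supplemented by equality of the $B^* \bar B$ and $B^* \bar B^*$ phase shifts at equal momenta. The proof rests on a sum rule that bounds the symmetry breaking part of the wave function by on-shell quantities. For central forces, and under conditions on the $Z_b$ channel alone, two-sided bounds follow for scattering in all four partner channels. The bounds for $W_{b1}$ and $W_{b2}$ are optimal.
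\end{abstract}
\end{titlepage}

The heavy quark spin symmetry (HQSS) arranges molecular states of heavy mesons in families, so that the observed members can be used to predict the missing ones. Such predictions are simple if one neglects either the range of the forces or the hyperfine splitting of the mesons. For the bottom mesons, with mass $M \approx 5.3\,$GeV, the splitting $\Delta = M(B^*)-M(B) \approx 45\,$MeV corresponds to the momentum $q=\sqrt{M \Delta} \approx 0.49\,$GeV. This is comparable to the inverse range of the forces, and neither simplification is automatically justified.

The best studied family is that of $Z_b \equiv Z_b(10610)$ and $Z_b' \equiv Z_b(10650)$~\cite{belle1}. These are interpreted~\cite{bgmmv} as $I^G(J^P)=1^+(1^+)$ molecules at the $B^* \bar B$ and $B^* \bar B^*$ thresholds.\footnote{The notation $B^* \bar B$ stands for the combination of $B^* \bar B$ and $B \bar B^*$ with the appropriate $G$ parity.} Each is an equal mixture of the states with total light quark spin $s=1$ and $s=0$. Belle finds no significant signal of $Z_b'$ in the $B^* \bar B$ spectrum~\cite{belle2}. From a first order estimate of the rescattering, Voloshin~\cite{mv16} argued that the force must then be nearly independent of $s$. This light quark spin symmetry (LQSS) would imply four states with $I^G=1^-$~\cite{mv11}: $W_{b0}$ at the $B \bar B$ threshold, $W_{b1}$ at $B^* \bar B$, and $W_{b0}'$ and $W_{b2}$ at $B^* \bar B^*$.

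For forces of zero range, exact relations among the six channels were found by Mehen and Powell~\cite{mp}. Coupled-channel fits to the line shapes~\cite{guo,wang} led to the most detailed existing predictions for the partners, those of Baru {\it et al.}~\cite{baru}, which use pion exchange and a truncated series of contact terms. The LQSS itself has been linked to entanglement suppression~\cite{hu} and to a degeneracy of adjoint mesons in the Born--Oppenheimer approach~\cite{bb,sharma}, with preliminary lattice support~\cite{sharma}. Its origin is still regarded as unexplained~\cite{review}. These studies leave open how much the $Z_b$ data imply when the form of the short-distance force is unknown. The difficulty is that the transition $B^* \bar B^* \to B^* \bar B$ probes the spin-dependent force at momentum transfer $q$, whereas the threshold states depend on it at low momenta.

The present paper answers this question for forces of finite range. The main result is the matrix inequality (\ref{main}), with the accompanying sum rule (\ref{sum}). It gives the complete range of the $W_{b1}$ and $W_{b2}$ amplitudes allowed by the $Z_b$ amplitudes at the same momentum, and it leads to a necessary and sufficient on-shell criterion for LQSS. The tools are standard: the boundary matrix of Wigner and Eisenbud~\cite{we} in the form used by Jaffe and Low~\cite{jl}, and a minimum principle of the kind familiar from variational~\cite{sr} and causality~\cite{hl} bounds. The new step is to treat $Z_b$ and $Z_b'$ as one problem taken at opposite signs of the hyperfine splitting.

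The mesons are taken to be nonrelativistic with a common kinetic mass $M$. As in Refs.~\cite{mp,baru}, HQSS is broken only by the splitting $\Delta$. The interaction vanishes at distances $r>R$. At $r<R$ it is given by two real symmetric operators $V_1$ and $V_0$, one for each value of $s$. These are bounded and independent of energy, and are otherwise arbitrary. In particular they may be nonlocal, and their difference need not be small. Only the $S$ wave is kept at first. Tensor forces, the pion tail and the decays to bottomonium are discussed near the end.

The pairs in the $W_{b1}$ and $W_{b2}$ channels have pure $s=1$. In the other four cases the pair is a vector $e=(\cos\theta,\sin\theta)$ in the basis $s=1,0$. It is coupled to a second pair, $e^\perp=(\sin\theta,-\cos\theta)$, whose threshold is higher by $t/M$. The known spin decompositions~\cite{bgmmv,mv11} give
\be
\begin{array}{l|cccc}
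 & Z_b & Z_b' & W_{b0} & W_{b0}' \\ \hline
e & B^* \bar B & B^* \bar B^* & B \bar B & B^* \bar B^* \\
e^\perp & B^* \bar B^* & B^* \bar B & B^* \bar B^* & B \bar B \\
\theta & 45^\circ & 45^\circ & 30^\circ & 60^\circ \\
t & q^2 & -q^2 & 2q^2 & -2q^2
\end{array}
\label{tab}
\ee
The sign of the $s=0$ basis state is chosen separately in each column, which is allowed because the interaction is diagonal in $s$. All the channels will be compared at the same c.m.\ momentum $k$ of the pair $e$. The radial functions $u=(u_1,u_0)$ vanish at the origin and obey
\be
(h_s-k^2)\, u_s + t \, e^\perp_s \, (e^\perp \! \cdot u)=0~, \qquad h_s=-{d^2 \over dr^2}+M V_s~.
\label{sch}
\ee

The boundary matrix ${\cal P}$ is defined by $u'(R)={\cal P} \, u(R)$. It is real and symmetric, and it is meromorphic in $k^2$, with no branch points at the thresholds. Matching to free waves gives, in the meson basis $(e,e^\perp)$,
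\be
S=e^{-iKR} K^{1/2} \, ({\cal P}-iK)^{-1} ({\cal P}+iK) \, K^{-1/2} e^{-iKR}~, \quad K={\rm diag}\big(k,\sqrt{k^2-t}\,\big)~.
\label{smat}
\ee
Thus ${\cal P}$ contains the same information as the $K$ matrix of a coupled-channel fit. Its values for $Z_b$ and $Z_b'$ will be denoted by $P$ and $P'$. They describe the same $1^+(1^+)$ system at two energies differing by $\Delta$.

Let $f_s$ be the solution of $(h_s-k^2) f_s=0$ with $f_s(0)=0$ and $f_s(R)=1$. Define $p_s=f_s'(R)$, and let $\hat P={\rm diag}(p_1,p_0)$ in the spin basis. The phase shift in the $W_{b1}$ and $W_{b2}$ channels is given by $p_1=k\cot(kR+\delta_W)$. At threshold $p_1=1/(R-a_W)$, where $a_W$ is the scattering length. By LQSS at momentum $k$ we shall mean the equality $f_1=f_0$. When it holds, $u=e f_1$ solves Eq.(\ref{sch}) for every $\theta$ and $t$, so that all six pairs scatter elastically with the same phase shift.

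To relate the matrices, consider the functional
\be
F[u]=\sum_s \int_0^R \left( u_s'^{\,2}+M u_s V_s u_s-k^2 u_s^2 \right) dr + t \, \| e^\perp \! \cdot u \|^2
\label{fun}
\ee
at a fixed boundary value $u(R)=c$. Here and below, norms and scalar products refer to the interval $0<r<R$. The functional is stationary on the solution of Eq.(\ref{sch}), where it equals $c^T {\cal P} c$. Write $u_s=c_s f_s+v_s$, with $v_s$ vanishing at both ends, and let $G_s=(h_s-k^2)^{-1}$ with these boundary conditions. The cross terms between $f_s$ and $v_s$ in the sum over $s$ vanish, leaving
\be
F=c^T \hat P c+\sum_s \langle v_s | G_s^{-1} | v_s \rangle + t \, \|w\|^2~, \qquad w=\phi+e^\perp \! \cdot v~,
\ee
where
\be
\phi=c_1 f_1 \sin\theta-c_0 f_0 \cos\theta~.
\label{phi}
\ee
At the stationary point $v_s=-t \, e_s^\perp G_s w$. Therefore $w=\phi-tGw$, with $G=G_1 \sin^2\theta+G_0\cos^2\theta$, and the last two terms in $F$ add up to $t \langle w|1+tG|w\rangle$. This gives the exact formula
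\be
c^T {\cal P} c = c^T \hat P c+ t \, \langle \phi | \, (1+tG)^{-1} | \phi \rangle~.
\label{master}
\ee

The bounds at a given $k$ require one assumption, which involves only the $Z_b$ channel. Let $E_{\rm wall}$ be the lowest level of the $1^+(1^+)$ system enclosed by an impenetrable wall at $r=R$. The assumption, to be called the wall condition, is
\be
\epsilon \equiv E_{\rm wall}-2M(B^*)-k^2/M>0~.
\label{wall}
\ee
The levels of the enclosed system appear as poles of $P$, unless they decouple from the exterior. For orientation, a spin-independent square well whose first level is at threshold satisfies (\ref{wall}) at $k=0$ if $3\pi^2/(4R^2)>q^2$, i.e.\ if $R<1.1\,$fm.

Take $\theta=45^\circ$ and denote the corresponding $G$ by $G_Z=(G_1+G_0)/2$. The wall condition states that for all $v$ vanishing at both ends
\be
\sum_s \langle v_s | G_s^{-1} | v_s \rangle-q^2 \|e^\perp \! \cdot v\|^2 \ge M\epsilon \, \|v\|^2 \ge M\epsilon \, \|e^\perp \! \cdot v\|^2~.
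\ee
Hence both $G_s$ are positive. Now insert $v_s=e_s^\perp G_s w$, where $w$ is an eigenfunction of $G_Z$ with eigenvalue $\lambda$. This gives $\lambda-q^2\lambda^2 \ge M\epsilon\lambda^2$, so that
\be
0 \le q^2 G_Z \le {\Delta \over \Delta+\epsilon}<1~.
\label{gb}
\ee

According to (\ref{tab}), the states $Z_b$ and $Z_b'$ have the same $\phi$ and $G$, and differ only in the sign of $t$. For the matrices $X=P-\hat P$ and $Y=\hat P-P'$ one finds
\be
c^T X c=q^2 \langle \phi | (1+q^2G_Z)^{-1} | \phi \rangle~, \qquad
c^T Y c=q^2 \langle \phi | (1-q^2G_Z)^{-1} | \phi \rangle~.
\label{xy}
\ee
By Eq.(\ref{gb}) one has $0 \le X \le Y$, where an inequality between matrices means that their difference is positive semidefinite. Equivalently,
\be
{P+P' \over 2} \; \le \; {\rm diag}(p_1,p_0) \; \le \; P~.
\label{main}
\ee
The two outer matrices belong to the observed channel, while the middle one contains the amplitude for $W_{b1}$ and $W_{b2}$.

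In the meson basis $(e,e^\perp)$ write
\be
P=\begin{pmatrix} \ell & m \\ m & n \end{pmatrix}, \quad
P'=\begin{pmatrix} \ell' & m' \\ m' & n' \end{pmatrix}, \quad
\hat P=\begin{pmatrix} \bar p & d \\ d & \bar p \end{pmatrix},
\label{elem}
\ee
with $p_{1,0}=\bar p \pm d$. The elements $\ell$ and $\ell'$ refer to $B^* \bar B$ and $B^* \bar B^*$ at equal momenta, while $m$ and $m'$ describe the transitions. For $c=e$ one has $\phi=(f_1-f_0)/2$, and adding the two expressions (\ref{xy}) gives the sum rule
\be
\ell-\ell'={q^2 \over 2} \, \langle f_1-f_0 | \, (1-q^4G_Z^2)^{-1} | f_1-f_0 \rangle \; \ge \; {q^2 \over 2} \, \|f_1-f_0\|^2~.
\label{sum}
\ee
The transition amplitude can vanish through a cancellation between different distances. No such cancellation is possible in Eq.(\ref{sum}), and under the wall condition $\ell=\ell'$ is equivalent to LQSS at the given momentum. The sum rule also makes a testable prediction: in the absence of transitions the attraction in $Z_b'$ is at least as strong as in $Z_b$.

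These relations lead to a criterion that needs no wall condition and no restriction on the size of $R$. {\it LQSS holds at all momenta if and only if the transition $B^* \bar B^* \to B^* \bar B$ is absent in some interval of energy above the $B^* \bar B^*$ threshold, and the phase shifts of the two pairs coincide in some interval of $k$.} The necessity was noted above. For the sufficiency, Eq.(\ref{smat}) shows that the transition amplitude is proportional to the off-diagonal element of the boundary matrix. This element is meromorphic and vanishes in an interval, so $m=m'=0$ identically. Then $\ell$ and $\ell'$ are equal to $k\cot(kR+\delta)$ with the respective phase shifts. They coincide in an interval, and hence for all $k^2$. Since the $V_s$ are bounded, the wall condition holds automatically at sufficiently large negative $k^2$, and there Eq.(\ref{sum}) gives $f_1=f_0$. Both functions are meromorphic in $k^2$, so they are equal at all energies.

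The equality of the phase shifts cannot be dropped from this criterion, nor can it be replaced by the presence of both $Z_b$ states at their thresholds. To see this, take three real orthonormal smooth functions $\chi_1,\chi_2,\chi_3$ that vanish near $r=0$ and $r=R$. Let the first two be orthogonal to the function $r$, and the third not. With $\Pi$ the projector on $\chi_1$ and $\chi_2$, set
\begin{align}
h_{1,0}={}&-(1-\Pi){d^2 \over dr^2}(1-\Pi)-{q^2 \over 2}\,|\chi_1\rangle\langle\chi_1|+2q^2\,|\chi_2\rangle\langle\chi_2| \nonumber \\
&\pm g \, \Big( |\chi_3\rangle\langle\chi_1+2\chi_2|+{\rm h.c.} \Big)~.
\label{ex}
\end{align}
The corresponding $V_s$ are of finite rank. In the $1^+(1^+)$ channel the last term interchanges $B^* \bar B$ with $B^* \bar B^*$ and reverses the sign of $1-2\Pi$. The other terms do neither. The product of $1-2\Pi$ with the channel label $\pm1$ is therefore conserved. Since $\Pi=0$ outside the sphere, there is no transition at any energy. Eliminating the components along $\chi_1$ and $\chi_2$ at $k=0$ leaves the separable term
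\be
-g^2 \left[ {1 \over t-q^2/2}+{4 \over t+2q^2} \right] |\chi_3\rangle\langle\chi_3|~,
\ee
with $t=\pm q^2$ for $Z_b$ and $Z_b'$, and $t=0$ for $W_{b1}$ and $W_{b2}$. The bracket equals $10/(3q^2)$ for both $Z_b$ states. Increasing $g$ thus brings them to their thresholds simultaneously, where both scattering lengths are infinite. At $t=0$ the bracket vanishes, the exterior solution is $u=r$, and $a_W=0$. The example has additional deeper levels and violates the wall condition, which shows that some such condition is needed for a conclusion drawn from the thresholds alone.

Real data can satisfy a criterion only approximately, and the inequality (\ref{main}) supplies the error bounds. Let $\sigma=(\ell-\ell')/2$ and $\xi=\ell-\bar p$. The first diagonal element of (\ref{main}) in the basis (\ref{elem}) gives $0 \le \xi \le \sigma$. The positivity of $P-\hat P$ gives $n-\ell+\xi \ge 0$ and $(d-m)^2 \le \xi\,(n-\ell+\xi)$. Consequently
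\be
|\,p_1-\ell-m\,| \le \sigma+\sqrt{\sigma \, (n-\ell+\sigma)}~,
\label{simple}
\ee
and the same holds for $p_0$ with $m \to -m$. When the right-hand side is negligible, this reduces to the zero-range relation of Ref.~\cite{mp}, whose parameters are $\gamma_{1s}=-p_s$.

The full content of (\ref{main}) for $p_1$ is found in the spin basis. Let $A=(P+P')/2$ and $C=P-A$, and suppose that $C$ is nonsingular. The two determinant conditions give an upper and a lower limit on $p_0$. These are compatible precisely when $A_{11} \le p_1 \le P_{11}$ and
\be
{P_{10}^2 \over P_{11}-p_1}+{A_{10}^2 \over p_1-A_{11}} \le C_{00}~.
\ee
Solving this quadratic inequality, with $\tau=P_{10}+A_{10}$, one obtains
\be
\left| \, p_1-{P_{11}+A_{11} \over 2}+{\tau \, C_{10} \over 2C_{00}} \, \right| \le {\sqrt{(C_{11}C_{00}-\tau^2) \det C} \over 2C_{00}}~.
\label{opt}
\ee

This interval cannot be narrowed. Indeed, every set $(P,P',\hat P)$ allowed by (\ref{main}) is approached arbitrarily closely by interactions that obey the wall condition. By continuity it is enough to consider $0<X<Y$. Simultaneous diagonalization gives $X=\sum_i b_i b_i^T$ and $Y=\sum_i y_i b_i b_i^T$, with two vectors $b_i$ and two numbers $y_i>1$. Define $\lambda_i$ by $y_i=(1+q^2\lambda_i)/(1-q^2\lambda_i)$, so that $0<q^2\lambda_i<1$. Take two orthonormal smooth functions $\chi_i$ that vanish near both ends, and define an operator $\Gamma$ and two functions $g_s$ by
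\be
\Gamma=\sum_i \lambda_i \, |\chi_i\rangle\langle\chi_i|~, \qquad
{c_1 g_1-c_0 g_0 \over \sqrt2}=\sum_i {\sqrt{1+q^2\lambda_i} \over q} \, (b_i \cdot c) \, \chi_i~.
\label{con}
\ee
Let $\eta$ be a smooth function with $\eta(R)=1$, supported in a thin layer near $r=R$ where the $\chi_i$ vanish. Consider the three-dimensional space of functions $u_s=c_s\eta+v_s$, with $v_s$ a combination of the $\chi_i$. Any real quadratic form on this space can be produced by a kernel of finite rank. One can therefore choose $V_s$ so that the $s$-th integral in Eq.(\ref{fun}) equals
\be
p_s c_s^2+\langle v_s-c_s g_s | \Gamma^{-1} | v_s-c_s g_s \rangle~.
\ee
Add to $V_s$ the projector on the orthogonal complement of this space, multiplied by a constant $\Lambda$. As $\Lambda\to\infty$ the minimization of $F$, and the lowest level of the enclosed system, reduce to those in the restricted space. There $G_s=\Gamma$ and $f_s=g_s+\eta$, and the wall condition holds because $q^2\lambda_i<1$. Finally let the layer shrink, so that $\|\eta\|\to0$. Then Eqs.(\ref{xy}) and (\ref{con}) reproduce the prescribed $X$ and $Y$, which completes the proof.

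The two scalar channels are controlled by the same matrices. The function (\ref{phi}) for a general $\theta$ is obtained from that for $45^\circ$ by the replacement $c \to Nc$, where $N=\sqrt2\,{\rm diag}(\sin\theta,\cos\theta)$. For both $\theta=30^\circ$ and $\theta=60^\circ$ one has $G_Z/2 \le G \le 3G_Z/2$. It follows that
\be
1+q^2G_Z \le 1+2q^2G \le 3\,(1+q^2G_Z)
\ee
and, by Eq.(\ref{gb}),
\be
(1-2\Delta/\epsilon)(1-q^2G_Z) \le 1-3q^2G_Z \le 1-2q^2G \le 1-q^2G_Z~.
\ee
Inverting these inequalities and using Eq.(\ref{master}), with the appropriate $N$ in each case, gives
\begin{align}
{2 \over 3} \, NXN &\le {\cal P}(W_{b0})-\hat P \le 2 \, NXN~, \label{w0} \\
2 \, NYN &\le \hat P-{\cal P}(W_{b0}') \le {2\epsilon \over \epsilon-2\Delta} \, NYN~. \label{w0p}
\end{align}
The last line requires $\epsilon>2\Delta$. Since $X+Y=P-P'$, all these corrections are bounded by the $Z_b$ data. No optimality is claimed for (\ref{w0}) and (\ref{w0p}).

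It is instructive to return to the argument of Ref.~\cite{mv16} in an idealized form that uses only threshold information. Assume the wall condition at $k=0$. Suppose that $m'=0$, so that $Z_b'$ does not decay to $B^* \bar B$, and that the two pairs have the same scattering length $a$. Then $P'={\rm diag}(\kappa,n')$ with $\kappa=1/(R-a)$ and $n'=q\cot(qR+\delta_q)$. Here $\delta_q$ is the $B^* \bar B$ phase shift at the $B^* \bar B^*$ threshold, with the branch chosen so that $0<qR+\delta_q<\pi$. At the lower threshold the closed channel falls off as $e^{-qr}$, and the matching requires the matrix
\be
P-{\rm diag}(\kappa,-q)=(P-P')+{\rm diag}(0,\,n'+q)
\label{match}
\ee
to be singular. If $n'>-q$, both terms on the right are positive semidefinite, and the only possible null vector is $e$. Then $\ell=\ell'$, and LQSS at threshold follows from Eq.(\ref{sum}). If $n' \le -q$, take $P=\hat P$ with any $\bar p>\max(\kappa,-q)$ and $d^2=(\bar p-\kappa)(\bar p+q)$. The matrix (\ref{match}) is then singular, and (\ref{main}) is satisfied. By the construction just given, the data can be reproduced to any accuracy with $p_1$ arbitrarily large, i.e.\ with no threshold enhancement for $W_{b1}$ or $W_{b2}$. The threshold argument is therefore valid exactly when
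\be
qR+\delta_q<{3\pi \over 4}~.
\label{crit}
\ee
For the phase shift of the square well mentioned above this means $R<0.6\,$fm. At larger $R$ one needs more of the matrix $P$ than the scattering length.

As an illustration of the size of the bounds, and not as a fit, take $k=0$, $\ell=m=m'=0$ and $\ell-\ell'=50\,$MeV, with $n$ and $n'$ as for the same square well. For $R=0.5\,$fm one has $n \approx 0.26\,$GeV and $n' \approx -0.36\,$GeV, and Eq.(\ref{opt}) gives $-35\,{\rm MeV}<p_1<28\,$MeV. For $R=1\,$fm one has $n \approx 0.40\,$GeV and $n' \approx -2.8\,$GeV, and the interval is approximately $-106\,{\rm MeV}<p_1<69\,$MeV. The corresponding limits on the scattering length are $|a_W-R|>5.6\,$fm and $|a_W-R|>1.8\,$fm. The function $p_1(k^2)$ is decreasing and has no poles at $k^2 \le 0$, so the binding momentum of a bound state cannot exceed $-p_1(0)$. Thus $W_{b1}$ and $W_{b2}$, if bound, lie within about $0.2\,$MeV and $2\,$MeV of their thresholds in the two cases.

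It remains to restore the effects omitted so far. With tensor forces, $u_1$ in the $1^+(1^+)$ channel comprises the ${}^3S_1$ and ${}^3D_1$ waves of the light degrees of freedom, and $u_0$ the ${}^1S_0$ and ${}^1D_2$ waves. The hyperfine term does not depend on the orbital momentum. The derivation of (\ref{main}) therefore goes through for $4\times4$ matrices, with $\hat P$ block diagonal in $s$. Restricting it to $S$-wave boundary values gives (\ref{main}) and (\ref{sum}) again. Now $p_1$ is the $S$-wave diagonal element, and the norm of $f_1-f_0$ includes the $D$-wave part of $f_1$. The equality $\ell=\ell'$ makes $f_1$ a pure $S$ wave equal to $f_0$, and this function again solves all six problems. The exact criterion thus remains valid, provided that transitions to the $D$ waves are among those required to vanish.

Away from the symmetry limit, the $W_{b1}$ and $W_{b2}$ channels contain tensor-coupled waves that are absent in the $Z_b$ channel, and only a one-sided bound is obtained here. Insert in $F$ the trial function $(f_1\cos\theta,f_0\sin\theta)$, with $\theta=0$ for $W_{b1}$ and $W_{b2}$. The hyperfine term is nonpositive for $W_{b0}'$ and $W_{b2}$. It is at most $q^2\|f_1-f_0\|^2$ for $W_{b1}$, and at most ${3 \over 2}q^2\|f_1-f_0\|^2$ for $W_{b0}$. If the enclosed system in the partner channel has no level at or below the energy considered, the stationary point of $F$ is a minimum. By Eq.(\ref{sum}), the $S$-wave diagonal element in that channel then obeys
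\be
\ell_W \le p_1\cos^2\theta+p_0\sin^2\theta+3\,(\ell-\ell')~,
\ee
which guarantees a minimal attraction.

A known local potential at $r>R$, such as the tail of the static pion exchange, changes only the matching (\ref{smat}). The inequalities for the boundary matrices are unaffected, although the criteria stated in terms of phase shifts do assume a free exterior. The bottomonium channels are described in Refs.~\cite{guo,wang,baru} by separable couplings, with the real parts of the loops absorbed in the potential. In that description the results above apply to the open-bottom block of the real $K$ matrix, and the absorptive part is to be added afterwards. Lastly, a small violation of HQSS in the potential, of operator norm $\zeta$, changes $F$ by at most $M\zeta\|u\|^2$. As long as $F$ has a minimum, each boundary matrix therefore lies between its symmetric values at energies shifted by $\pm\zeta$.

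To summarize, the absence of the decay $Z_b(10650)\to B^* \bar B$ does not by itself establish LQSS or the threshold partners. For any interaction of finite range that respects HQSS, the missing information is the comparison of the $B^* \bar B$ and $B^* \bar B^*$ amplitudes at equal momenta. Their equality, together with the absence of transitions, is equivalent to LQSS. Under the wall condition their difference bounds the breaking of the symmetry through Eq.(\ref{sum}), and for central forces Eq.(\ref{opt}) gives the best possible prediction for $W_{b1}$ and $W_{b2}$ from the matrices $P$ and $P'$. These results do not explain why QCD should have the symmetry, and no fit to the data has been made here. Applying them requires a fit of the $Z_b$ line shapes in which the boundary matrices at the two thresholds are left independent.

\begin{thebibliography}{99}
\bibitem{belle1} A.~Bondar {\it et al.} [Belle Collaboration], Phys.\ Rev.\ Lett.\ {\bf 108}, 122001 (2012).
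\bibitem{bgmmv} A.~E.~Bondar, A.~Garmash, A.~I.~Milstein, R.~Mizuk and M.~B.~Voloshin, Phys.\ Rev.\ D {\bf 84}, 054010 (2011).
\bibitem{belle2} A.~Garmash {\it et al.} [Belle Collaboration], Phys.\ Rev.\ Lett.\ {\bf 116}, 212001 (2016).
\bibitem{mv16} M.~B.~Voloshin, Phys.\ Rev.\ D {\bf 93}, 074011 (2016) [arXiv:1601.02540].
\bibitem{mv11} M.~B.~Voloshin, Phys.\ Rev.\ D {\bf 84}, 031502 (2011).
\bibitem{mp} T.~Mehen and J.~W.~Powell, Phys.\ Rev.\ D {\bf 84}, 114013 (2011) [arXiv:1109.3479].
\bibitem{guo} F.-K.~Guo {\it et al.}, Phys.\ Rev.\ D {\bf 93}, 074031 (2016) [arXiv:1602.00940].
\bibitem{wang} Q.~Wang, V.~Baru, A.~A.~Filin, C.~Hanhart, A.~V.~Nefediev and J.-L.~Wynen, Phys.\ Rev.\ D {\bf 98}, 074023 (2018) [arXiv:1805.07453].
\bibitem{baru} V.~Baru, E.~Epelbaum, A.~A.~Filin, C.~Hanhart, A.~V.~Nefediev and Q.~Wang, Phys.\ Rev.\ D {\bf 99}, 094013 (2019) [arXiv:1901.10319].
\bibitem{hu} T.-R.~Hu, S.~Chen and F.-K.~Guo, arXiv:2404.05958.
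\bibitem{bb} E.~Braaten and R.~Bruschini, Phys.\ Lett.\ B {\bf 863}, 139386 (2025) [arXiv:2409.08002].
\bibitem{sharma} S.~Sharma, J.~A.~Urrea-Ni\~no, N.~Brambilla, F.~Knechtli and M.~Peardon, arXiv:2603.29581.
\bibitem{review} X.~Dai, S.~Jia, A.~Nefediev, J.~Nieves, C.~Shen and L.~Zhang, arXiv:2603.09315.
\bibitem{we} E.~P.~Wigner and L.~Eisenbud, Phys.\ Rev.\ {\bf 72}, 29 (1947).
\bibitem{jl} R.~L.~Jaffe and F.~E.~Low, Phys.\ Rev.\ D {\bf 19}, 2105 (1979).
\bibitem{sr} L.~Spruch and L.~Rosenberg, Phys.\ Rev.\ {\bf 116}, 1034 (1959).
\bibitem{hl} E.~P.~Wigner, Phys.\ Rev.\ {\bf 98}, 145 (1955); H.-W.~Hammer and D.~Lee, arXiv:1002.4603; S.~Elhatisari and D.~Lee, arXiv:1206.1207.
\end{thebibliography}

\end{document}
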